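\documentclass[twocolumn,prl]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Exact onset of two-level systems in the critical concentration model of mixed crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The growth of glass-like two-level systems in fluorite mixed crystals has been described by the volume fraction of small dopant Voronoi cells, evaluated for uncorrelated dopants, in a continuum, with an empirical gamma distribution. Here the onset is derived without these three approximations. On the cation lattice, with or without short-range order, it follows the fifth power of the concentration instead of the power 6.63. For random dopants in a continuum, the amplitude and a logarithmic correction are found in closed form. Bounds valid at all concentrations show that a graded local response closely reproduces the curve of a step response.
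\end{abstract}

\maketitle

Mixed crystals allow the two-level systems (TLS) of glasses to be introduced gradually \cite{Pohl,Fitzgerald}. Wrubel \textit{et al.} found them even in the isovalent crystals Ba$_{1-x}$Ca$_x$F$_2$ and Pb$_{1-x}$Ca$_x$F$_2$ \cite{Wrubel}. They fitted the optical density of states (ODOS) of five fluorite series by assigning TLS to those dopant Voronoi cells that are smaller than a critical volume. The onset is then governed by the small-volume tail of the cell distribution, which was taken from a gamma function fitted to simulations \cite{Kumar}. The available fits disagree about this tail \cite{Kiang,Ferenc,Tanemura} (Table~\ref{table:onset}), and few rigorous results exist \cite{Lazar}. The smallest Poisson Voronoi cells have been analyzed when size means circumradius \cite{Calka} or the volume of the Voronoi flower \cite{Chenavier}. Both measures limit the diameter, whereas a cell of small volume can be arbitrarily long. For a different ensemble, stationary Poisson hyperplane tessellations, Bonnet showed that small isotropic cells are simplices and bounded the correction to within a logarithm \cite{Bonnet}; see also Ref.~\cite{Schneider}.

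This Letter derives the onset law on the actual cation lattice, including correlations between dopants. For the Poisson Voronoi cell it also gives the first two terms of the volume distribution, with exact coefficients that we have not found in the literature. The critical volume criterion is taken as the definition of the model, and no new measurements are reported.

Let $V_{host}$ be the primitive cell volume, $V_c$ the critical volume, $x_c=V_{host}/V_c$, and $z=x/x_c$. Volumes are measured in units of the mean volume per dopant, so that $V_{host}=x$ and $V_c=z$. The model states that
\begin{equation}
\bar P\mu_b^2=[\bar P\mu_b^2]_{sat}\,W,\qquad W=\langle V\,1(V\le z)\rangle ,
\end{equation}
where $V$ is the volume of the cell of a dopant at the origin.

There are three results. The first applies to any translation-invariant distribution of dopants on the fcc lattice. Write $x^kg_k$ for the probability that $k$ given distinct sites are doped, and suppose $g_5,g_6\le G$. Call a set $C$ of four sites a cage if their bisector planes with the origin bound a tetrahedron of volume $V(C)\le V_c$. Then, with a constant $K$ independent of $x$, $x_c$, and the dopant statistics,
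\begin{gather}
|W-A_gz^5|\le KG\,z^{11/2},\label{lattice}\\
A_g=x_c^5\sum_C g_5(0,C)\,\frac{V(C)}{V_{host}}\le KG .\label{Ag}
\end{gather}

The second concerns random dopants in a continuum. As $v\to0$ the probability density of $V$ is
\begin{equation}
p(v)=4Av^3+5Bv^4\ln(1/v)+O(v^4),\label{density}
\end{equation}
where
\begin{equation}
A=\frac{8\pi^4}{1155},\quad
B=\frac{512\pi^6(335\sqrt3\,\pi-1539)}{30405375}.\label{AB}
\end{equation}
Numerically $A\simeq0.6747$ and $B\simeq4.596$. Integration gives
\begin{equation}
W=\tfrac45Az^5+\tfrac56Bz^6\ln(1/z)+O(z^6).\label{onset}
\end{equation}
For uncorrelated lattice dopants $A_g\to4A/5$ as $x_c\to0$.

The third is that the continuum curve obeys, for every $z>0$,
\begin{equation}
W'(z)\le1.58,\qquad z|W''(z)|\le4.34.\label{slope}
\end{equation}

\begin{table}
\caption{\label{table:onset}Onset exponent $\nu$ in $W\propto z^\nu$ implied by several cell volume distributions.}
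\begin{ruledtabular}
\begin{tabular}{lc}
Distribution & $\nu$\\
\hline
Gamma fit \cite{Kiang} & 7\\
Gamma fit \cite{Kumar}, used in Ref.~\cite{Wrubel} & 6.63\\
Gamma fit \cite{Ferenc} & 6\\
Generalized gamma fit \cite{Tanemura} & 5.8\\
Exact, Eqs.~(\ref{lattice}) and (\ref{onset}) & 5
\end{tabular}
\end{ruledtabular}
\end{table}

The derivation starts with a geometric fact that controls long and flat cells. Below, $\lesssim$ denotes inequality up to an absolute constant, and $\asymp$ denotes such an inequality in both directions. A dopant at $2h\bm u$, with $|\bm u|=1$, confines the cell to $\bm u\cdot\bm y\le h$. Let $P$ be a bounded polyhedron formed by such planes. By John's theorem, $P$ lies between an ellipsoid and its concentric threefold enlargement \cite{John}. Hence
\[
\bm y_0+Q\subset P\subset\bm y_0+11Q
\]
for a centered box $Q$, with axes $\bm f_j$, whose half-sides $a_1\le a_2\le a_3$ are integer powers of 2. We call $(a,b,c)=(a_1,a_2,a_3)$ the class of $P$. Its volume is $V\asymp abc$.

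The section of $P$ through $\bm y_0$ spanned by $\bm f_1,\dots,\bm f_k$ is bounded, so at least $k+1$ face planes touch it. Each of them satisfies
\[
\textstyle\sum_ja_j|\bm u\cdot\bm f_j|\le h-\bm u\cdot\bm y_0\lesssim a_k .
\]
Since $P$ contains the origin, $\bm y_0\in11Q$, and so $|\bm u\cdot\bm y_0|\lesssim a_k$ as well. Therefore
\begin{equation}
h\lesssim a_k,\qquad|\bm u\cdot\bm f_j|\lesssim a_k/a_j .\label{walls}
\end{equation}
Two faces obey Eq.~(\ref{walls}) with $k=1$ and a third obeys it with $k=2$. These three will be called the walls. Every other face has $h\lesssim c$.

On the lattice, a ball of radius $R$ about the origin holds $\lesssim R^3/x$ other sites. The mean number of dopant quadruples at distances $\lesssim a,a,b,c$ is thus $\lesssim Ga^6b^3c^3$. Requiring a fifth dopant at distance $\lesssim c$ multiplies this bound by $c^3$. Because $a^6b^3=(ab)^{9/2}(a/b)^{3/2}$, the sum over classes at fixed $c$ is geometric:
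\begin{equation}
\sum_{a\le b,\ abc\lesssim z}a^6b^3c^3\lesssim z^{9/2}c^{-3/2}.\label{sum}
\end{equation}

Let $Y$ be the sum of $V(C)$ over fully doped cages, so that $\langle Y\rangle=A_gz^5$. It differs from $V1(V\le z)$ only through a cell with five or more faces, or through tetrahedra cut by the plane of a further dopant. Each of these contributes at most $z$, and each supplies both a quadruple and a quintuple of the kind just counted. Hence
\[
|W-A_gz^5|\lesssim Gz^{11/2}\sum_cc^{-3/2}\min(1,c^3).
\]
The sum over powers of 2 converges, which proves Eq.~(\ref{lattice}).

By Eq.~(\ref{sum}), cages with a site beyond the distance $Lz^{1/3}$ contribute $\lesssim GL^{-3/2}$ to $A_g$, uniformly in $x_c$. The other cages contribute $\lesssim GL^{12}$, so $L=1$ gives the bound in Eq.~(\ref{Ag}). For $g_5=1$ and fixed $L$, these other cages form a Riemann sum over a bounded region, with mesh volume $x_c$ in units of $V_c$. Letting $x_c\to0$ and then $L\to\infty$ shows that $A_g$ tends to the corresponding continuum integral, which is evaluated next.

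In the continuum the bisector planes form a Poisson process with intensity $8h^2dh\,d\bm u$. Let $\mu_n$ be $1/n!$ times the $n$-fold product of this measure, restricted to bounded polyhedra with exactly $n$ faces. The planes that cut $P$ have measure
\[
\Phi=\frac83\int\Big(\max_{\bm y\in P}\bm u\cdot\bm y\Big)^3d\bm u\asymp c^3,
\]
which is the flower volume; note that $V<\Phi$. We use the Mecke formula: the mean of a sum over tuples of distinct Poisson points equals an integral over points added to an independent process \cite{SW}. It shows that cells with $N=n$ faces have the distribution $e^{-\Phi}d\mu_n$.

A dilation that multiplies volumes by $s$ multiplies $\mu_n$ by $s^n$. At fixed $N=n$, therefore, $\Phi$ is gamma distributed with index $n$ and independent of $t=V/\Phi$, as is well known \cite{Zuyev}. With $M_n(t)=\mu_n(\Phi\le1,\,V\le t\Phi)$ and $\gamma_n(s)=s^ne^{-s}/\Gamma(n)$, this gives
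\begin{equation}
vp(v)=\langle\gamma_N(v/t)\rangle
=\sum_{n\ge4}n\!\int\!\Big(\frac vt\Big)^ne^{-v/t}dM_n(t).\label{mixture}
\end{equation}

The leading coefficient will be $A=\int t^{-4}dM_4=\mu_4(V\le1)$. For a tetrahedron with normals $\bm u_0,\dots,\bm u_3$, let $d_i$ be the absolute determinant of the three normals other than $\bm u_i$. Then $\sum d_i\bm u_i=0$, and using three face distances as coordinates gives $V=(\sum d_ih_i)^3/(6\prod d_i)$. The Dirichlet integral of $\prod h_i^2$ over $\sum d_ih_i\le s$ is $2^4s^{12}/(12!\prod d_i^3)$. Exactly 2 of the 16 sign choices $\pm\bm u_i$ give a bounded region \cite{Wendel}. Thus
\begin{equation}
A=\frac{8^4\,2^4\,6^4}{4!\,12!}\,\frac{(4\pi)^4}{8}\,\langle d_0d_1d_2d_3\rangle,\label{Aint}
\end{equation}
where the average is over independent isotropic normals.

To find this average, replace the normals by standard Gaussian vectors. This multiplies it by $\langle\chi_3^3\rangle^4=2^{14}/\pi^2$, where $\chi_k$ is the length of a $k$-dimensional Gaussian vector. The four signed minors of the resulting $3\times4$ matrix form an isotropic four-vector. Its length is the volume spanned by the rows, a product $\chi_4\chi_3\chi_2$ of independent factors, with fourth moment $24\cdot15\cdot8$. For an isotropic unit four-vector the product of the absolute components has mean $(2/\pi)^2/24$. Hence $\langle d_0d_1d_2d_3\rangle=480/2^{14}=15/512$, and Eq.~(\ref{Aint}) gives the value in Eq.~(\ref{AB}). Since $\mu_4(V\le v)=Av^4$, the limit of the lattice amplitude is $\int_{V\le1}V\,d\mu_4=4A/5$.

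The next term requires the angular part of Eq.~(\ref{walls}). For a fixed frame $\bm f_j$, the planes allowed with $k=1$ and $k=2$ have measures $\lesssim a^5/(bc)$ and $\lesssim b^4/c$. The inequalities persist, with larger constants, if the frame is turned in each $(i,j)$ plane, $i<j$, by an angle up to $a_i/a_j$. These rotations fill a fraction $\gtrsim a^2/c^2$ of the rotation group. Averaging over frames shows that all possible wall triples of one class have measure
\begin{equation}
\lesssim\frac{c^2}{a^2}\Big(\frac{a^5}{bc}\Big)^2\frac{b^4}{c}
=(abc)^5\Big(\frac ab\Big)^3c^{-6}.\label{triples}
\end{equation}

This estimate disposes of cells with six or more faces. Since $\gamma_n(s)\le n\int_0^s\gamma_n(r)\,dr/r$, their share of Eq.~(\ref{mixture}) is at most $\langle N\,1(N\ge6,V\le v)\rangle$. Such a cell has at least $N$ ordered triples of faces other than the walls, and the possible triples have measure $\lesssim c^9$. The cell reaches a distance $c$ from the origin, and it still does when the six selected dopants are deleted. Some ball of radius $c$ touching the origin is then empty. That ball contains one of a bounded number of fixed balls of radius $c/2$, so the probability is $\lesssim e^{-\pi c^3/6}$. By the Mecke formula and Eq.~(\ref{triples}), the total is
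\begin{equation}
\lesssim v^5\sum_cc^3e^{-\pi c^3/6}\lesssim v^5.\label{six}
\end{equation}

For $n=4$ and 5 it will now be shown that
\begin{equation}
M_n(t)=\beta_nt^5\,[1+O(\epsilon)],\qquad\epsilon=t^{1/12}\to0.\label{Mn}
\end{equation}
By scaling it is enough to work in the shell $1/2\le\Phi\le1$, where $c\asymp1$.

Almost every triple of planes meets at one point $-\ell\bm e$, with $\ell>0$ and $|\bm e|=1$. If the three planes cut a bounded triangle $T$ from the plane $\bm e\cdot\bm y=0$, they enclose a cone whose section at height $\tau\ge-\ell$ along $\bm e$ is $(1+\tau/\ell)T$. Any other plane crosses the axis at the height $h/(\bm u\cdot\bm e)$. Call a configuration of $n$ planes a needle if three of them form such a cone and:

(i) $(1+1/\ell)\,\mathrm{diam}\,T\le K_0\epsilon^4$, with $K_0$ a sufficiently large constant;

(ii) the remaining planes have $|\bm u\cdot\bm e|\ge\epsilon$, one crosses the axis at $\tau_+\in[\epsilon,1]$, and for $n=5$ the other crosses at $-\tau_-$, with $\epsilon\le\tau_-\le\min(1,\ell-\epsilon)$.

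For $n=4$ put $\tau_-=\ell$. Under (i), a plane with $|\bm u\cdot\bm e|\ge\epsilon$ that crosses the axis at $\tau$ meets the cone only at heights $\tau'$ with
\begin{equation}
|\tau'-\tau|\lesssim\epsilon^3(1+|\tau|).\label{tilt}
\end{equation}

Apart from a set of measure $O(\epsilon t^5)$, every polyhedron in the shell with $V\le t\Phi$ is a needle. To see this, take the walls as the three planes. By Eq.~(\ref{triples}) they have total measure $O(t^5)$. Classes with $b>\epsilon^5$ have $a/b\lesssim\epsilon^2$ and may be discarded. Also discard configurations in which another face has $h<\epsilon$, or $|\bm u\cdot\bm e|<\epsilon$, or a crossing within $\epsilon$ of $-\ell$ or of the other crossing. Each condition confines that face to a set of measure $O(\epsilon)$ once the other planes are given.

A surviving polyhedron lies within $O(\epsilon^5)$ of the line through the origin along $\bm f_3$. Inside the ball of radius $\epsilon$ it is bounded by the walls alone. It therefore contains $\epsilon\bm e$, so $\bm e=\pm\bm f_3+O(\epsilon^4)$. Its sections at heights 0 and $\epsilon/2$ then have diameter $O(\epsilon^5)$ and lie inside that ball. By convexity they are the full sections of the cone, which gives (i). All crossings have $|\tau|\lesssim1/\epsilon$, so the spread in Eq.~(\ref{tilt}) is $O(\epsilon^2)$, much less than their separation. Because the polyhedron is bounded and every plane carries a face, exactly one crossing is positive, and for $n=5$ the other lies between $-\ell$ and 0. Finally $\Phi\le1$ forces $\tau_\pm\le1$, which gives (ii).

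Conversely, by Eq.~(\ref{tilt}) a needle has exactly $n$ faces and lies within $O(\epsilon^3)$ of the segment from $-\tau_-\bm e$ to $\tau_+\bm e$. For $\Phi\asymp1$ its cone is unique, since the cone planes have $|\bm u\cdot\bm e|\lesssim\epsilon^4$ and the others have $|\bm u\cdot\bm e|\ge\epsilon$. With $S$ the area of $T$, and up to relative errors $O(\epsilon)$,
\begin{equation}
\begin{gathered}
V=\frac{S\Delta}{3\ell^2},\qquad\Phi=\frac{4\pi}3(\tau_+^3+\tau_-^3),\\
\Delta=(\ell+\tau_+)^3-(\ell-\tau_-)^3 .
\end{gathered}\label{needle}
\end{equation}

Let the sides of $T$ have distances $r_i$ from the origin and normal angles $\varphi_i$. Put $\alpha_i=|\sin(\varphi_j-\varphi_k)|$ for $\{i,j,k\}=\{1,2,3\}$, $\Pi=\alpha_1\alpha_2\alpha_3$, and $\sigma=\sum\alpha_ir_i$. Then $S=\sigma^2/(2\Pi)$ and the sides have lengths $\sigma\alpha_i/\Pi$. With $\tan\theta_i=r_i/\ell$ one has $h_i=r_i\cos\theta_i$ and, at fixed apex, $d\bm u_i=\cos^3\theta_i\,dr_id\varphi_i/\ell$. The map from the apex to $(h_1,h_2,h_3)$ has Jacobian $|\det(\bm u_i)|=(\sigma/\ell)\prod\cos\theta_i$. The measure of the cone is therefore
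\begin{equation}
\frac{8^3}{3!}\,\frac{d\ell\,d\bm e}{\ell^2}\,\sigma\prod_{i=1}^3\cos^6\theta_i\,r_i^2\,dr_i\,d\varphi_i .\label{cone}
\end{equation}
Each end plane has measure $8\tau^2|\bm u\cdot\bm e|^3d\tau\,d\bm u$, which integrates over a hemisphere to $4\pi\tau^2d\tau$.

We first evaluate the integral with $\cos\theta_i=1$, with Eq.~(\ref{needle}) taken as exact, and with (i) and (ii) relaxed to $\tau_+>0$ and $0<\tau_-\le\ell$. The Dirichlet integral of $\sigma\prod r_i^2$ over $S\le S_0$ is $S_0^5\Pi^2/1575$. The mean of $\Pi^2$ over all angles is $3/32$, and 2 of the 8 sign choices give a bounded triangle, so the angles contribute $3\pi^3/16$. Cones with $S\le S_0$ thus have measure $DS_0^5\,d\ell/\ell^2$, where $D=64\pi^4/1575$. Setting $S_0=3t\ell^2\Phi/\Delta$ gives
\begin{equation}
\beta_n=D\int_{\Phi\le1}\Big(\frac{3\ell^2\Phi}{\Delta}\Big)^5\frac{d\ell}{\ell^2}\prod_{\rm ends}4\pi\tau^2d\tau .\label{beta}
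\end{equation}

These simplifications cost only $O(\epsilon t^5)$. In the shell $\tau_\pm<1$ and $\Delta\asymp(1+\ell)^2$, so the integrand of Eq.~(\ref{beta}) is $\lesssim(1+\ell)^{-2}$. Violations of (ii) therefore have measure $O(\epsilon t^5)$. Also $S(1+1/\ell)^2\lesssim t$ and $(\mathrm{diam}\,T)^2\le2S/\Pi$. A violation of (i) therefore needs $\Pi\lesssim\epsilon^4$, and has measure $O(\epsilon^8t^5)$. On needles $\cos\theta_i=1-O(\epsilon^8)$. The errors in Eq.~(\ref{needle}) are bracketed by changing $t$ and the limits of the shell by factors $1\pm O(\epsilon)$, and the integral depends on these only through powers. This proves Eq.~(\ref{Mn}).

Substituting $\tau_+=\xi\ell$ and $\tau_-=\zeta\ell$, and using $d\ell/\ell=d\Phi/(3\Phi)$, reduces Eq.~(\ref{beta}) to
\begin{equation}
4\beta_4=432\pi^2DJ_4,\qquad5\beta_5=1296\pi^2DJ_5,\label{betas}
\end{equation}
where
\begin{align*}
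J_4&=\int_0^\infty\frac{\xi^2(1+\xi^3)}{(1+\xi)^{15}}\,d\xi=\frac5{5148},\\
J_5&=\int_0^\infty\!\!d\xi\int_0^1\frac{\xi^2\zeta^2\,d\zeta}{[(1+\xi)^3-(1-\zeta)^3]^5}.
\end{align*}
With $m=1/(1+\xi)$ and $\eta=m(1-\zeta)$,
\[
J_5=\int_0^1\frac{d\eta}{(1-\eta^3)^5}\int_\eta^1m^8(1-m)^2(m-\eta)^2dm .
\]
The inner integral equals
\[
(1-\eta)^5\,\frac{8!}{13!}\sum_{j=0}^8(j+1)(j+2)(9-j)(10-j)\,\eta^j .
\]
Put $w=1+\eta+1/\eta$ and $I_j=\int_0^1w^{-j}d\eta/\eta$. Then
\[
J_5=\frac{180I_1-288I_2-264I_3+216I_4+72I_5}{154440}.
\]
Here $I_1=\pi/(3\sqrt3)$, and integrating the derivative of $(1/\eta-\eta)w^{-j}$ gives
\[
3jI_{j+1}+(2j-1)I_j-(j-1)I_{j-1}=\delta_{j1}.
\]
It follows that $J_5=(1340I_1/9-26)/154440$.

Equation~(\ref{Mn}) can now be inserted in Eq.~(\ref{mixture}). The $n=4$ term is $4Av^4-4v^4\int t^{-4}(1-e^{-v/t})\,dM_4$. In this remainder, and in the $n=5$ term, the range $t<v$ contributes $O(v^5)$. For $t>v$ the exponential is expanded, using
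\[
\int_v^1\frac{dM_n}{t^5}=5\beta_n\ln\frac1v+O(1),\quad
\int_v^1\frac{dM_n}{t^6}=O\Big(\frac1v\Big).
\]
Together with Eq.~(\ref{six}), this proves Eq.~(\ref{density}) with $B=5\beta_5-4\beta_4$. Equation~(\ref{betas}) then gives the value in Eq.~(\ref{AB}). The logarithm arises because needles contribute equally in every octave of length between $v^{1/3}$ and the mean dopant spacing.

The bounds in Eq.~(\ref{slope}) are a direct consequence of Eq.~(\ref{mixture}). With $s=z/t$ it gives $W'=\langle\gamma_N(s)\rangle$ and $zW''=\langle(N-s)\gamma_N(s)\rangle$. Put $r=s/n$ and $E=r-1-\ln r$. Stirling's inequality gives $\gamma_n(s)\le\sqrt{n/(2\pi)}\,e^{-nE}$. Since $|r-1|\le\sqrt{2E}+E$,
\[
|n-s|\,\gamma_n(s)\le\big(e^{-1/2}n+e^{-1}\sqrt n\big)/\sqrt{2\pi}.
\]
Now use $\langle\sqrt N\rangle\le\langle N\rangle^{1/2}$ and Meijering's exact value $\langle N\rangle=2+48\pi^2/35$ \cite{Meijering} to obtain Eq.~(\ref{slope}).

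The fifth-power law applies to all five crystal series of Ref.~\cite{Wrubel}, whose fitted $x_c$ lie between 0.56 and 10 mol~\%. In units of half the cubic lattice constant, the sites $(1,\pm1,0)$ and $(-1,0,\pm1)$ bound a tetrahedron of volume $16/3$, while $V_{host}=2$. A cage therefore exists whenever $x_c\le3/8$. It follows that $W/x^5$ stays between positive constants as $x\to0$, provided $g_5$ and $g_6$ do. This condition holds for any translation-invariant lattice gas with bounded, finite-range interactions frozen in at a fixed nonzero temperature. In such a gas the conditional occupation probability of a site varies by a bounded factor and averages to $x$.

Equation~(\ref{Ag}) also makes quantitative the clustering effect suggested in Ref.~\cite{Wrubel}. Short-range order multiplies the amplitude by the volume-weighted mean of $g_5$ over the cages, and leaves the exponent unchanged. Within the model, a slower onset requires correlations that diverge on dilution, as they do for bound aggregates.

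The gamma distribution used in Ref.~\cite{Wrubel} gives $W\simeq38.5\,z^{6.63}$ at small $z$, so it underestimates the dilute ODOS by a factor that diverges as $z^{-1.63}$. The two leading powers cross near $z=0.07$, however, where $W$ is only of order $10^{-6}$. Equation~(\ref{onset}) therefore corrects the onset law but does not by itself revise the published values of $x_c$.

In summary, TLS in the critical concentration model begin with groups of five dopants, one enclosed by the other four, and their ODOS grows as $x^5$. The exponent survives both lattice discreteness and short-range order. For random dopants in a continuum the first two coefficients are exact, and the logarithm in Eq.~(\ref{density}) shows that no gamma or generalized gamma function is the true cell volume distribution.

Finally, Eq.~(\ref{slope}) bears on the measured range and on the inference in Ref.~\cite{Wrubel} that a region holds either the saturated TLS density or none. A response that falls gradually with cell volume is an average of steps at $\lambda V_c$, where we normalize $\overline\lambda=1$. Taylor's theorem gives
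\begin{equation}
\big|\overline{W(\lambda z)}-W(z)\big|\le4.34\,z\,\overline{\lambda\ln\lambda}.
\end{equation}
For a linear ramp from $0.8V_c$ to $1.2V_c$, $\overline{\lambda\ln\lambda}<0.0067$. The ODOS then changes by less than 3\% of saturation for all $x\le x_c$, and the onset exponent is still 5. The quoted uncertainties of the saturation levels are about 4--19\% \cite{Wrubel}. An onset curve of that precision does not exclude intermediate states.

\end{document}
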